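\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremprime}{Theorem 1$'$}
\newtheorem*{theoremstar}{Theorem 1$^*$}
\newtheorem*{corollary}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title[Density of Unbiased Minimal Cones]{Sharp Lower Bounds on Density \\ for Unbiased Minimal Cones in Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a minimal cone of codimension $c$ with an isolated singularity. We prove that if no direction is
appreciably normal to the cone on average, then its density is at least $2^{c/2}$, up to a small error that does not depend
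on the dimension. For every $c$, area-minimizing cones over products of spheres show that $2^{c/2}$ cannot be improved.
It follows that the Solomon--Yau volume bound, recently proved for hypersurfaces, holds in every codimension for
isotropic minimal submanifolds of spheres of large dimension. The proofs use heat flow on self-shrinkers.
\end{abstract}

\maketitle

This paper gives sharp lower bounds on densities of minimal cones of arbitrary codimension.
Throughout, $\Gamma$ is a smooth, closed, embedded minimal submanifold of dimension $m\ge2$ in the unit sphere
of $\RR^N$, the cone over $\Gamma$ is $C$, and $c=N-m-1\ge1$ is the codimension. The density of $C$ is
\[
  \Theta(C)=\frac{\area(\Gamma)}{\sigma_m},
\]
where $\sigma_m$ is the area of the unit $m$-sphere. The density of a minimal variety at a point equals that of
any tangent cone there, so a lower bound on $\Theta(C)$ says how much area a singularity must carry.

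For hypercones the problem is now well understood. Let
\[
  d_k=\left(\frac{k}{2\pi e}\right)^{k/2}\sigma_k
\]
be the Gaussian density of a shrinking $k$-sphere. These numbers decrease from $d_1\approx1.52$ to $\sqrt2$
\cite{Stone}. Ilmanen and White \cite{IW} showed that $\Theta(C)>\sqrt2$ if $C$ is an area-minimizing hypercone and
is topologically nontrivial, and that $\sqrt2$ is optimal. Bernstein and Wang \cite{BW} treated non-minimizing cones
in low dimensions. The Solomon--Yau conjecture, proved for $m=2$ by Marques and Neves \cite{MN} and in general in
\cite{OAI}, states that every non-flat hypercone $C$ has density at least that of the best Clifford cone:
\begin{equation}\label{SY}
  \Theta(C)\ \ge\ \vartheta_m:=\min_{0<k<m}\frac{d_k\,d_{m-k}}{d_m}.
\end{equation}
Note that $\sqrt2<\vartheta_m<d_1^2/\sqrt2<1.7$.

All of those proofs use the two sides of a hypersurface. Problem 6 of \cite{IW} asks for density bounds when $c>1$,
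and there much less is known. Cheng, Li and Yau \cite{CLY} proved a gap above $1$ that depends on the dimension.
Colding and Minicozzi \cite{CM} and Wang and Xie \cite{WX} bounded the dimension of the space that such a submanifold spans in terms of its dimension and its entropy or volume. One would like to answer the following:

\begin{quote}
{\bf Q1}. How large must the density of a minimal cone of codimension $c$ be?
\end{quote}

As it stands, the answer cannot increase with $c$, since a hypercone can be placed in a larger Euclidean space.
Of course the added directions are then normal to the cone at every point. To measure that kind of degeneracy,
we define the {\em bias} of $C$ to be
\[
  \beta(C)=\max_{|e|=1}\ \frac1{\area(\Gamma)}\int_\Gamma |e^\perp|^2,
\]
where $e^\perp$ is the component of the constant vector $e$ normal to $C$. A cone that lies in a hyperplane has
bias $1$, whereas the Simons cone in $\RR^N$ has bias $1/N$. Thus we are led to:

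\begin{quote}
{\bf Q2}. How large must the density be if the codimension is $c$ and the bias is small?
\end{quote}

We show that each normal direction costs a factor of $\sqrt2$.

\begin{theorem}\label{Main}
For every integer $c\ge1$ and every $\delta>0$, there is an $\eps>0$ with the following property. If $C$ is a minimal
cone with an isolated singularity, of any dimension and of codimension at least $c$, and if $\beta(C)\le\eps$, then
\[
  \Theta(C)>2^{c/2}-\delta.
\]
\end{theorem}

For each $c$ the constant $2^{c/2}$ is optimal, even among area-minimizing cones (see section~\ref{Examples}).
The theorem is new for $c\ge2$. For $c=1$ it follows from~\eqref{SY}, though our proof is independent of that result.

The hypothesis can be expressed without mentioning normals. For $f=e\cdot x$, we have $\Delta f=-mf$ and
$|\nabla f|^2=1-f^2-|e^\perp|^2$ on $\Gamma$. Integrating $\Delta (f^2)$ gives
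\begin{equation}\label{moments}
  \int_\Gamma|e^\perp|^2=\area(\Gamma)-(m+1)\int_\Gamma (e\cdot x)^2 .
\end{equation}
Hence Theorem~\ref{Main} is equivalent to:

\begin{theoremprime}
Let $c$, $\delta$ and $\eps$ be as in Theorem~\ref{Main}. Suppose that $\Gamma$ has codimension at least $c$ in the
unit sphere, and that for each unit vector $e$ the average of $(e\cdot x)^2$ over $\Gamma$ is at least
$(1-\eps)/(m+1)$. Then $\area(\Gamma)>(2^{c/2}-\delta)\,\sigma_m$.
\end{theoremprime}

Taking $c=2$ and $\delta=0.3$ in Theorem~\ref{Main}, and using~\eqref{SY} for hypercones, we get a bound with no error term:

\begin{corollary}
There is a universal constant $\eps_0>0$ such that $\Theta(C)\ge\vartheta_m>\sqrt2$ whenever $\beta(C)\le\eps_0$,
whatever the dimension and codimension of $C$.
\end{corollary}

We call $\Gamma$ {\em isotropic} if the average of $(e\cdot x)^2$ is the same for all unit vectors $e$. That is the
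case, for example, if the symmetries of $\Gamma$ act irreducibly on $\RR^N$. In Theorem~\ref{Isotropic} we show that an
isotropic $\Gamma$ of large dimension and of any codimension $c\ge2$ has area greater than $(2-\delta)\sigma_m$.
The constant $2$ is also sharp.

These results do not settle Q1. We do not prove that every singular minimal cone of higher codimension has density greater
than $\sqrt2$. Also, we do not compute $\eps$, and since $\beta(C)\ge c/N$, a cone of small bias
necessarily has large dimension.

To prove the theorems, we view $\Gamma$ as a self-shrinker and study two points of it that are joined by a
Brownian path. The logarithm of the density bounds the time integral of an excess of Fisher information. We bound
that excess below in terms of the angle between the normal spaces at the two points, and we use hypercontractivity
to show that small bias forces those normal spaces apart at a definite rate. Several ingredients are borrowed. The
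entropy we use is an averaged form of the pointed Nash entropy of \cite{HN}. The integration by parts in
claim~\ref{fisher} is the one behind the Cram\'er--Rao inequality (see \cite{Stam}). Claim~\ref{overlap}
combines the small-set form of hypercontractivity (see \cite{OD}) with the second moment argument for random
projections of \cite{DF}. The one deep input is Brendle's logarithmic Sobolev inequality \cite{Brendle}.
The facts we need about heat flow are collected in appendix~\ref{Appendix}.

\section{The proof of Theorem~\ref{Main}}\label{ProofSection}

By a {\em shrinker} we mean a smooth, closed, embedded $m$-manifold $\Sigma\subset\RR^{m+j}$ with mean curvature vector
$H=-x^\perp$. Let
\[
  F=F(\Sigma)=(2\pi)^{-m/2}\int_\Sigma e^{-|x|^2/2}
\]
be its Gaussian density (that is, its entropy), and let $\mu$ be the probability measure on $\Sigma$ proportional to
$e^{-|x|^2/2}$ times area. Let $P_x$ be orthogonal projection onto the normal space at $x$, and let
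\[
  T_x=I-P_x,\qquad \overline P=\int P_x\,d\mu(x),\qquad \beta(\Sigma)=\|\overline P\|.
\]
Here $\|\cdot\|$ is the operator norm. We will prove a statement about all shrinkers:

\begin{theoremstar}
For every integer $j\ge1$ and every $\delta>0$, there is an $\eps>0$ such that each shrinker $\Sigma$ of codimension at
least $j$ with $\beta(\Sigma)\le\eps$ satisfies $F(\Sigma)>2^{j/2}-\delta$.
\end{theoremstar}

We first explain why this implies Theorem~\ref{Main}. The dilated submanifold $\Sigma=\sqrt m\,\Gamma$ is a shrinker of
codimension $j=c+1$, and
\begin{equation}\label{link}
  F(\Sigma)=d_m\,\Theta(C).
\end{equation}
Its normal space is spanned by the normal space of $C$ and the radial direction, so
$\beta(\Sigma)\le\beta(C)+1/(m+1)$ by~\eqref{moments}. Now consider a sequence of cones of codimension at least $c$ with
$\beta(C)\to0$. Since $\beta(C)\ge1/(m+2)$, we have $m\to\infty$. Thus $\beta(\Sigma)\to0$ and $d_m\to\sqrt2$, and
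Theorem~1$^*$ gives $\liminf\Theta(C)\ge2^{(c+1)/2}/\sqrt2$, as required.

\begin{proof}[Proof of Theorem 1$^*$]
For the moment, let $\Sigma$ be any shrinker, and let $j$ be its codimension. The operator
$\LL=\Delta-x\cdot\nabla$ is self-adjoint on $L^2(\mu)$. If $f$ is a function on $\Sigma$, and if $g$ and $W$ are a function and
a vector field on $\RR^{m+j}$, then the equation $H=-x^\perp$ implies that
\begin{align}
  \LL g(y)&=\tr(T_yD^2g)-y\cdot Dg, \label{L}\\
  \int W\cdot\nabla f\,d\mu&=\int \big(y\cdot W-\tr(T_yDW)\big)f\,d\mu(y). \label{parts}
\end{align}
In particular, $\LL y=-y$ and $\int|y|^2\,d\mu=m$.

For $s>0$, let $K_s(x,y)$ be the kernel of $e^{s\LL}$ with respect to $\mu$, and let
\[
  q=e^{-s},\qquad b=1-q^2,\qquad \kappa=q/b .
\]
We write $\PP$ and $\EE$ for probability and expectation when $(x,y)$ has the law $K_s(x,y)\,d\mu(x)\,d\mu(y)$.
This law is symmetric in $x$ and $y$, and the conditional mean of $y$ given $x$ is $qx$. Thus
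\begin{equation}\label{second}
  \EE|x|^2=\EE|y|^2=m,\qquad \EE(x\cdot y)=mq.
\end{equation}
Define the normal displacements
\[
  u=P_x(y-qx),\qquad v=P_y(x-qy),
\]
and the {\em height}, the {\em tilt} and the {\em excess}
\begin{align*}
  h(s)&=\EE|u|^2=\EE|v|^2,\\
  t(s)&=\EE\tr(P_xT_y)=j-\EE\tr(P_xP_y),\\
  D(s)&=\EE|\nabla_y\log K_s|^2-m\kappa q .
\end{align*}
By~\eqref{L}, $(\partial_s+\LL_y)|u|^2=2\tr(P_xT_y)-2|u|^2$. Therefore
\begin{equation}\label{height}
  h'=2t-2h,\qquad h(0)=0 .
\end{equation}
Since $0\le t\le j$, we have $0\le h\le j$. We will also need the bound
\begin{equation}\label{fourth}
  \EE|u|^4\le3j^2 .
\end{equation}
To prove it, fix $x$ and a unit vector $e$, and let $\xi=e\cdot(y-qx)$. Then
\[
  (\partial_s+\LL_y)\xi^2\le2-2\xi^2,\qquad (\partial_s+\LL_y)\xi^4\le12\xi^2-4\xi^4 .
\]
Hence, conditional on $x$, the means of $\xi^2$ and $\xi^4$ are at most $1$ and $3$. Letting $e$ run over an
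orthonormal basis of the normal space at $x$ gives~\eqref{fourth}.

\begin{claim}\label{fisher}
For every real number $\alpha$,
\[
  D\ \ge\ 2\alpha t-\Big(\frac{2\alpha}b+\alpha^2\Big)h+\EE\,|\kappa v-\alpha P_yu|^2 .
\]
\end{claim}

For fixed $x$, consider the affine vector field $W(y)=\kappa(x-qy)-\alpha u$. Its derivative is
$DW=-\kappa qI-\alpha P_x$. Since $u$ has conditional mean $0$ given $x$, we have $\EE(x\cdot u)=0$ and so $\EE(y\cdot u)=h$.
Using~\eqref{parts} with $f=K_s(x,\cdot)$, together with~\eqref{second}, we find that
\begin{align*}
  \EE(W\cdot\nabla_y\log K_s)&=m\kappa q+\alpha t-\alpha h,\\
  \EE|W|^2&=m\kappa q+2\alpha\kappa qh+\alpha^2h .
\end{align*}
(In the second line we used $\EE|x-qy|^2=mb$ and $\kappa^2b=\kappa q$.) Because $\nabla_y\log K_s$ is tangent to $\Sigma$,
\[
  |\nabla_y\log K_s|^2\ \ge\ 2W\cdot\nabla_y\log K_s-|W|^2+|P_yW|^2 .
\]
Now take expectations, and note that $P_yW=\kappa v-\alpha P_yu$ and $1+\kappa q=1/b$. This proves claim~\ref{fisher}.

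Taking $\alpha=0$ shows that $D\ge\kappa^2h\ge0$. Combining that with theorem~\ref{EntropyTheorem} in the appendix
and with~\eqref{height}, we get
\begin{equation}\label{basic}
  \log F\ \ge\ \int_0^\infty D\,ds\ \ge\ \int_0^\infty\kappa^2h\,ds,
  \qquad h(s)=2\int_0^se^{-2(s-r)}\,t(r)\,dr .
\end{equation}

From now on, $\Sigma$ runs through a sequence of shrinkers with $\beta(\Sigma)\to0$ and with $F(\Sigma)\le L$ for
some constant $L$. Limits are taken along this sequence, whose index we suppress. It suffices to prove that
the codimensions are bounded, and that if they are all equal to $j$, then $\liminf F\ge2^{j/2}$.

\begin{claim}\label{overlap}
Fix $\ell\ge1$. Suppose that each $\Sigma$ carries a continuous family $x\mapsto Q_x$ of orthogonal projections of rank $\ell$
in some Euclidean space (which may depend on $\Sigma$), and that
\[
  \iint\tr(Q_xQ_y)\,d\mu(x)\,d\mu(y)\to0 .
\]
Then for each $s>0$ and each $\theta$ with $q<\theta<1$, we have $\PP(\|Q_yQ_x\|>\theta)\to0$.
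\end{claim}

Let $w$ be a standard Gaussian vector in the Euclidean space. For $R>1$, let
\[
  A_w=\{x\in\Sigma:|Q_xw|>R\},
\]
and let $p(x,y)$ be the probability that $A_w$ contains both $x$ and $y$. By theorem~\ref{HyperTheorem} in the appendix,
\[
  \PP(x\in A_w,\ y\in A_w)\le L\,\big(\mu(A_w)^2\big)^{1/(1+q)} .
\]
Averaging over $w$ and using Jensen's inequality, we obtain
\begin{equation}\label{averaged}
  \EE\,p(x,y)\le L\left(\iint p(x,y)\,d\mu(x)\,d\mu(y)\right)^{1/(1+q)} .
\end{equation}

Let $\psi(R)$ be the probability that a standard Gaussian vector in $\RR^\ell$ has length greater than $R$. Thus
$\psi(R)=\exp(-R^2/2+O(R))$ as $R\to\infty$. The number $p(x,y)$ depends only on $R$ and on the $\ell\times\ell$ matrix of inner products between
orthonormal bases of the ranges of $Q_x$ and $Q_y$, and it tends to $\psi(R)^2$ as that matrix tends to $0$.
The sum of the squares of the entries of the matrix is $\tr(Q_xQ_y)$. So by hypothesis, the double
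integral in~\eqref{averaged} converges to $\psi(R)^2$.

On the other hand, suppose that $\|Q_yQ_x\|>\theta$. Then the two ranges contain unit vectors $e$ and $e'$ with
$e\cdot e'>\theta$. The Gaussian variables $\xi=(e+e')\cdot w/2$ and $\zeta=(e-e')\cdot w/2$ are independent. The
variance of $\xi$ is at least $(1+\theta)/2$, and the variance of $\zeta$ is at most $1$. If $\xi>R+1$ and $|\zeta|<1$, then $x$ and
$y$ both belong to $A_w$. Hence
\[
  p(x,y)\ge\exp\Big(-\frac{R^2}{1+\theta}-O(R)\Big).
\]
Consequently~\eqref{averaged} gives
\[
  \limsup\PP(\|Q_yQ_x\|>\theta)\le L\exp\Big(\frac{R^2}{1+\theta}-\frac{R^2}{1+q}+O(R)\Big),
\]
where the $O(R)$ term depends only on $R$, $\ell$, $q$ and $\theta$. Letting $R\to\infty$ proves claim~\ref{overlap}.

To apply the claim, observe that
\begin{equation}\label{independent}
  \iint\tr(P_xP_y)\,d\mu(x)\,d\mu(y)=\tr(\overline P^{\,2})\le j\,\beta(\Sigma).
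\end{equation}

\begin{claim}\label{bounded}
The codimensions $j$ are bounded.
\end{claim}

Otherwise we may assume that $j\to\infty$. In the Euclidean space of symmetric matrices, let $Q_x$ be
projection onto the line spanned by $P_x$. Then
\[
  \|Q_yQ_x\|=\frac{\tr(P_xP_y)}j\in[0,1],\qquad \tr(Q_xQ_y)=\|Q_yQ_x\|^2 .
\]
By~\eqref{independent}, claim~\ref{overlap} applies with $\ell=1$, and it shows that $\liminf t(s)/j\ge1-q$ for every
$s$. By~\eqref{basic} and Fatou's lemma, $\liminf h(s)/j\ge(1-q)^2$ and
\[
  \liminf\frac{\log F}j\ \ge\ \int_0^\infty\frac{q^2}{(1+q)^2}\,ds>0 .
\]
That contradicts $F\le L$, so claim~\ref{bounded} holds.

We may therefore assume that $j$ is constant. In what follows, $o(1)$ denotes a function of $s$ that
tends to $0$ pointwise along the sequence and that is uniformly bounded on each compact subset of $(0,\infty)$.

\begin{claim}\label{linear}
If $\alpha=\alpha(s)$ is a fixed function with $0\le\alpha\le1/b$, then $t\ge jb-o(1)$ and
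\[
  D\ \ge\ 2\alpha t+\Big(\kappa^2-\frac{2(1+q^2)}b\,\alpha-b\alpha^2\Big)h-o(1).
\]
\end{claim}

By~\eqref{independent}, claim~\ref{overlap} applies to $Q_x=P_x$. Since $\tr(P_xP_y)\le j\|P_yP_x\|^2$, it follows
that $t\ge j(1-q^2)-o(1)$. Since $u=P_xu$, we have $|P_yu|\le\|P_yP_x\|\,|u|$. Thus for each $\theta\in(q,1)$, by~\eqref{fourth},
\[
  (\EE|P_yu|^2)^{1/2}\le\theta\sqrt h+(3j^2)^{1/4}\,\PP(\|P_yP_x\|>\theta)^{1/4},
\]
and so $(\EE|P_yu|^2)^{1/2}\le q\sqrt h+o(1)$. Now $\EE|v|^2=h$ and $\kappa-\alpha q\ge0$. Hence the triangle inequality
in $L^2(\PP)$ gives
\[
  \EE|\kappa v-\alpha P_yu|^2\ge(\kappa-\alpha q)^2h-o(1).
\]
Inserting this into claim~\ref{fisher} and expanding the square proves claim~\ref{linear}.

It remains to choose $\alpha$. Fix $s_0>0$, and for $s\ge s_0$ let
\[
  g=\frac{1+q^2}{b^2},\qquad \alpha=\frac1z-g,
\]
where $z$ solves the linear equation
\[
  z'=2b-2z,\qquad z(s_0)=1/g(s_0).
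\]
Then $z>0$, $z\to1$ as $s\to\infty$, and $\alpha(s_0)=0$. Since $b'=2q^2$, a computation shows that
\[
  g-\frac{g'}2=\frac{1+3q^2}{b^3}=\kappa^2+bg^2 .
\]
It follows that
\begin{equation}\label{riccati}
  \frac{\alpha'}2-\alpha=-\frac b{z^2}+g-\frac{g'}2=\kappa^2+bg^2-b(\alpha+g)^2
  =\kappa^2-\frac{2(1+q^2)}b\,\alpha-b\alpha^2 .
\end{equation}
By~\eqref{riccati}, $\alpha'>0$ wherever $\alpha=0$, and
\[
  \alpha'=-\frac{2(2+q^2)}{b^2}<-\frac{2q^2}{b^2}=\Big(\frac1b\Big)'
\]
wherever $\alpha=1/b$. Thus $0\le\alpha\le1/b$ on $[s_0,\infty)$, so claim~\ref{linear} applies there.
By~\eqref{riccati} and~\eqref{height},
\[
  D\ \ge\ 2\alpha t+\Big(\frac{\alpha'}2-\alpha\Big)h-o(1)
  \ =\ \alpha t+\frac12(\alpha h)'-o(1)
  \ \ge\ j\,\alpha b+\frac12(\alpha h)'-o(1).
\]
Integrate over an interval $[s_0,s_1]$. The function $\alpha h$ vanishes at $s_0$ and is nonnegative at $s_1$, and
$D\ge0$ everywhere. Hence by~\eqref{basic} and dominated convergence,
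\[
  \liminf\log F\ \ge\ j\int_{s_0}^{s_1}\alpha b\,ds .
\]
Finally,
\[
  \alpha b=\frac bz-\frac{1+q^2}b=\frac{z'}{2z}-\frac{b'}b=\frac12\Big(\log\frac z{b^2}\Big)' .
\]
The quantity $z/b^2$ equals $1/(1+e^{-2s_0})$ at $s_0$, and it tends to $1$ at infinity. So letting $s_1\to\infty$ gives
\[
  \liminf\log F\ \ge\ \frac j2\log(1+e^{-2s_0}).
\]
Letting $s_0\to0$ completes the proof.
\end{proof}

\section{Bounding Density in Terms of Symmetry}

Suppose that $\Gamma$ is invariant under a group $G\subset O(N)$. The eigenspaces of the averaged normal projection of $C$ are
$G$-invariant, and the trace of that operator is $c$. Thus if every nonzero invariant subspace has dimension at least $n$, then
$\beta(C)\le c/n$, and Theorem~\ref{Main} applies as soon as $n$ is large. If $\Gamma$ is isotropic, then
$\beta(C)=c/N$ by~\eqref{moments}. That is not small when $c$ is comparable to $m$, but for isotropic submanifolds
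we can treat all codimensions at once:

\begin{theorem}\label{Isotropic}
For every $\delta>0$ there is an $m_0$ such that if $\Gamma$ is isotropic, of dimension $m\ge m_0$ and of codimension
$c\ge2$, then $\Theta(C)>2-\delta$.
\end{theorem}

\begin{proof}
Suppose not. Then for some $\delta\in(0,1)$ there is a sequence of isotropic $\Gamma$ with $m\to\infty$,
$c\ge2$ and $\Theta(C)\le2-\delta$. We will show that $c$ stays bounded. Then $\beta(C)=c/N\to0$, contradicting
Theorem~\ref{Main}.

We begin with a spectral gap. Each annular piece $\{x\in C:r_1\le|x|\le r_2\}$, $0<r_1<r_2$, is part of a closed submanifold of
$\RR^{N+1}$, namely
\[
  \{(r\omega,a):\omega\in\Gamma,\ (r,a)\in Z\},
\]
where $Z$ is a smooth simple closed curve in the halfplane $\{r>0\}$ that contains $[r_1,r_2]\times\{0\}$. Thus
theorem~\ref{BrendleTheorem} in the appendix applies to compactly supported functions on $C\setminus\{0\}$, where
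$H=x^\perp=0$. We apply it to $f(x/|x|)$ times a radial cutoff function. Since $\dim C\ge3$, the cutoff can be removed.
The Gaussian area of $C$ is $\Theta(C)$, and the Gaussian average of $|x|^{-2}$ over $C$ is $1/(m-1)$. Hence if $\mu$ is
normalized area on $\Gamma$ and if $f$ is a Lipschitz function with $\int f^2\,d\mu=1$, then
\[
  \int f^2\log f^2\,d\mu\le\frac2{m-1}\int|\nabla f|^2\,d\mu+\log\Theta(C).
\]
If $f$ vanishes on at least half of $\Gamma$, then the left side is at least $\log2$ by Jensen's inequality. Applying this
to the positive and negative parts of a function with median $0$, we see that every Lipschitz $f$ satisfies
\[
  \int|\nabla f|^2\,d\mu\ \ge\ \frac{m-1}2\,\log\Big(\frac2{\Theta(C)}\Big)\int\Big(f-\int f\,d\mu\Big)^2d\mu .
\]
Therefore on the shrinker $\Sigma=\sqrt m\,\Gamma$, the spectrum of $-\LL$ on functions of mean zero is bounded below by
\[
  \lambda:=\frac14\log\frac2{2-\delta}>0 .
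\]

We now use the notation of section~\ref{ProofSection}, with $j=c+1$. By isotropy, $\overline P=\frac j{m+j}I$.
Applying the spectral gap to the entries of $P_x-\overline P$ gives
\[
  t(s)\ \ge\ (1-e^{-\lambda s})\big(j-\tr\overline P^{\,2}\big)=(1-e^{-\lambda s})\frac{mj}{m+j}.
\]
By~\eqref{basic}, there is an $a>0$ depending only on $\lambda$ such that
\[
  a\,\frac{mj}{m+j}\ \le\ \log F(\Sigma)\ \le\ \log(2d_1),
\]
where the last inequality comes from~\eqref{link}. Since $m\to\infty$, it follows that $j$ is bounded.
\end{proof}

\begin{corollary}
If $m$ is sufficiently large, then every isotropic minimal submanifold $\Gamma$ of dimension $m$, in any codimension
$c\ge1$, has area at least $\vartheta_m\sigma_m$.
\end{corollary}

\begin{proof}
For $c\ge2$, use Theorem~\ref{Isotropic} with $\delta=0.3$. For $c=1$, the hypersurface $\Gamma$ is connected by
Frankel's theorem and is not a great sphere, so~\eqref{SY} applies.
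\end{proof}

\section{Examples}\label{Examples}

For positive integers $k$ and $c$, let $C^c_k$ be the cone
\[
  C^c_k=\{(x_0,\dots,x_c)\in(\RR^{k+1})^{c+1}:|x_0|=|x_1|=\dots=|x_c|\}.
\]
It has codimension $c$, and its link is a minimal product of $c+1$ round $k$-spheres. For $c=1$ it is the Simons
cone. Lawlor \cite{Lawlor} proved that the cone over a minimal product of spheres is area-minimizing if the cone has dimension
greater than $7$. Thus the following theorem shows that the constants in Theorems~\ref{Main} and~\ref{Isotropic} cannot be
increased, even for area-minimizing cones.

\begin{theorem}\label{Sharp}
The link of $C^c_k$ is isotropic. Furthermore,
\[
  \lim_{k\to\infty}\beta(C^c_k)=0\qquad\text{and}\qquad\lim_{k\to\infty}\Theta(C^c_k)=2^{c/2}.
\]
\end{theorem}

\begin{proof}
The rotations and permutations of the factors act irreducibly, so the link is isotropic and
$\beta(C^c_k)=c/((c+1)(k+1))$. Here $m=(c+1)k$, and the associated shrinker is the product of $c+1$ spheres of radius
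$\sqrt k$. Its Gaussian density is $d_k^{\,c+1}$. Hence by~\eqref{link},
\[
  \Theta(C^c_k)=\frac{d_k^{\,c+1}}{d_{(c+1)k}}\to\frac{2^{(c+1)/2}}{\sqrt2}. \qedhere
\]
\end{proof}

Products of $j$ spheres of radius $\sqrt k$ show in the same way that Theorem~1$^*$ is sharp.

Neither Theorem~\ref{Main} nor Theorem~\ref{Isotropic} holds for all cones that span $\RR^N$. The Veronese surface
in $\Ss^4$ is isotropic and has area $6\pi$. Its cone has codimension $2$, bias $2/5$, and density $3/2$.
Large dimension is not a substitute for small bias either. The union of two orthogonal $(m+1)$-planes in $\RR^{2m+2}$ has an
isotropic link, codimension $m+1$, bias $1/2$, and density $2$. In particular, the constant $2$ in Theorem~\ref{Isotropic}
cannot be replaced by one that grows with $c$.

\section{Open Problems}

\begin{enumerate}
\item Show that every non-flat minimal cone with an isolated singularity has density greater than $\sqrt2$, in any codimension.
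By the corollary to Theorem~\ref{Main}, a counterexample would have bias greater than $\eps_0$.
\item Extend Theorem~\ref{Main} to stationary integral cones with arbitrary singular sets. The main missing step is a version of
theorem~\ref{BrendleTheorem} for varifolds.
\item Suppose that $C$ has codimension $c$, small bias, and density close to $2^{c/2}$. Must $C$ be close, in measure, to an
intersection of $c$ quadrics?
\item Is $2^{c/2}$ an exact lower bound for cones of codimension $c$ whose bias is below some constant depending only on $c$?
\item Find a topological hypothesis, in the spirit of \cite{IW}, that can replace smallness of the bias.
\end{enumerate}

\appendix

\section{heat flow on shrinkers}\label{Appendix}

Here we record the three facts about Gaussian measure on submanifolds that were used above. The first is due to
Brendle \cite{Brendle}. We have rescaled his statement to match our normalization.

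\begin{theorem}\label{BrendleTheorem}
Let $M$ be a smooth closed $n$-dimensional submanifold of a Euclidean space, of any codimension, and let $\gamma$ be
$(2\pi)^{-n/2}e^{-|x|^2/2}$ times area on $M$. Then for every Lipschitz function $f$,
\[
  \int f^2\log f^2\,d\gamma-\Big(\int f^2d\gamma\Big)\log\Big(\int f^2d\gamma\Big)
  \le2\int|\nabla f|^2d\gamma+\frac12\int f^2\,|H+x^\perp|^2d\gamma .
\]
\end{theorem}

(It is stated in \cite{Brendle} for smooth positive functions. The general case follows by approximation.)

For the rest of this appendix, $\Sigma$ is a shrinker, and the notation is that of section~\ref{ProofSection}.
We allow $\Sigma$ to be disconnected, in which case $K_s(x,y)=0$ for $x$ and $y$ in different components, and such pairs are
omitted from all expectations. Since $\gamma=F\mu$, theorem~\ref{BrendleTheorem} says that for positive $g$,
\begin{equation}\label{lsi}
  \Ent g:=\int g\log g\,d\mu-\Big(\int g\,d\mu\Big)\log\Big(\int g\,d\mu\Big)
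  \le\frac12\int\frac{|\nabla g|^2}g\,d\mu+(\log F)\int g\,d\mu .
\end{equation}
Taking $g=1$ shows that $F\ge1$.

\begin{theorem}\label{HyperTheorem}
For every Borel set $A\subset\Sigma$ and every $s>0$,
\[
  \PP(x\in A,\ y\in A)\le F\,\mu(A)^{2/(1+q)} .
\]
\end{theorem}

\begin{proof}
This is Gross's argument \cite{Gross}. For $0\le r\le s$, let $p=p(r)=1+qe^{2r}$, so that $p'=2(p-1)$. Given a smooth $f>0$, let
$g=(e^{r\LL}f)^p$. Then by~\eqref{lsi},
\[
  \frac d{dr}\log\|e^{r\LL}f\|_{L^p(\mu)}
  =\frac{p'}{p^2\int g\,d\mu}\Big(\Ent g-\frac12\int\frac{|\nabla g|^2}g\,d\mu\Big)\le\frac{p'}{p^2}\log F .
\]
Since $p(0)=1+q$ and $p(s)=1+1/q$, integrating gives
\[
  \|e^{s\LL}f\|_{L^{1+1/q}(\mu)}\le F\,\|f\|_{L^{1+q}(\mu)} .
\]
By approximation, this also holds for the indicator function of $A$. The exponents $1+q$ and $1+1/q$ are conjugate, so the theorem
follows from H\"older's inequality.
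\end{proof}

\begin{theorem}\label{EntropyTheorem}
For every $s_0>0$, we have $\int_{s_0}^\infty D(s)\,ds\le\log F$.
\end{theorem}

\begin{proof}
We first compare $K_s$ with the Gaussian kernel, as in \cite{CLY} and \cite{Huisken}. Let
\[
  \rho_s(x,y)=b^{-m/2}\exp\Big(\frac{2q\,x\cdot y-q^2|x|^2-q^2|y|^2}{2b}\Big).
\]
The ambient derivatives of $\log\rho_s$ with respect to $y$ are $\kappa(x-qy)$ and $-\kappa qI$. Using~\eqref{L}, one finds that
\[
  (\partial_s-\LL_y)\rho_s=\kappa^2|P_y(x-qy)|^2\rho_s\ge0,
\]
which is Huisken's monotonicity formula. For fixed $x$, the measure $F\rho_s(x,\cdot)\,\mu$ is
$(2\pi b)^{-m/2}e^{-|y-qx|^2/(2b)}$ times area, so it converges to the unit point mass at $x$ as $s\to0$. Thus for smooth
$f\ge0$, the function
\[
  r\mapsto\int F\rho_r(x,y)\,(e^{(s-r)\LL}f)(y)\,d\mu(y)
\]
is nondecreasing on $(0,s]$ and tends to $(e^{s\LL}f)(x)$ as $r\to0$. Hence $K_s\le F\rho_s$.

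Now let $S(s)=\EE\log K_s$. By Jensen's inequality, $S\ge0$. By~\eqref{second}, the exponent in the definition of $\rho_s$ has
expectation $0$, so
\[
  S(s)\le\log F-\frac m2\log b .
\]
Differentiating and integrating by parts gives $S'=-\EE|\nabla_y\log K_s|^2$. Also, $m\kappa q=\frac m2(\log b)'$, and $b\to1$ as $s\to\infty$.
Therefore
\[
  \int_{s_0}^\infty D\,ds\ \le\ S(s_0)+\frac m2\log b(s_0)\ \le\ \log F . \qedhere
\]
\end{proof}

\end{document}
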